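# A global stochastic maximum principle for path-dependent evolution equations with arbitrary control delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a maximum principle of Peng's type for path-dependent stochastic evolution equations in Hilbert space. The control set is any separable metric space. The control enters the diffusion and may be delayed by an arbitrary finite measure, and the noise may be space-time white. With control delays, our condition is strictly stronger than the one given by spike variations, already in dimension one. We also obtain the global principle for stochastic Volterra equations with fractional kernels in the whole range of exponents.

## 1. Known results and what is new

Guatteri, Masiero and Orrieri [GMO] studied evolution equations with delay in the drift, additive noise, and a final cost depending on the past. For a convex control set they proved the variational inequality $\langle\partial_u\mathcal H,w-\bar u(t)\rangle\ge0$. The strongest related results known to me fall into three groups.

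* **Infinite dimensions with delay, convex control set.** Liu, Song and Wang [LSW] allow path-dependent coefficients, controlled diffusion, and control delay by a finite measure. There are extensions to infinite delay [R1] and to jumps [R2]. These are first-order conditions and need convexity.
* **Finite dimensions with delay, arbitrary control set.** Meng, Shi, Wang and Zhang [MSWZ] extend Peng's principle [Pe] to one point delay in state and control, together with an exponentially weighted state delay. Guatteri and Masiero [GM] allow dependence on an integral of the past state against a finite measure. Forward-backward systems are treated in [R3].
* **No delay, arbitrary control set.** Evolution equations are treated in [DM, FHT1, LZ], and the heat equation with white noise in [FHT2]. Hamaguchi [Ha] treats Volterra equations with singular kernels by an infinite-dimensional lift. His expansion uses a drift kernel in $L^{3/2}$ and a diffusion kernel in $L^6$.

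To my knowledge, the following features of Theorem 1 are new.

1. It gives a Peng-type principle in infinite dimensions for general functionals of the path, including point delays and singular delay measures. It allows any $C_0$-semigroup and any noise singularity $t^{-\gamma}$ with $\gamma<\frac12$. Differentiability is required only at the optimal pair.
2. The control delay is an arbitrary finite measure. It may have infinitely many incommensurate atoms and a singular continuous part.
3. The condition has an integral form, in which all delayed values of the control vary simultaneously. It is strictly stronger than a single-spike condition such as that of [MSWZ] (§7.3). Integral conditions of this kind are known in deterministic control [BV].
4. For Volterra kernels $t^{-\beta}$ in the drift and $t^{-\alpha}$ in the diffusion, the range $\beta<\frac23$, $\alpha<\frac16$ is enlarged to $\beta<1$, $\alpha<\frac12$ (§7.5).

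Recursive costs, jumps, infinite delay and the variational setting of some of the cited papers are not treated here.

**Method.** We switch rapidly between the optimal control and a competitor, using the competitor for a fraction $\rho$ of the time. The frequencies resonate with the atoms of the delay measure and average out its continuous part. In the limit an independent Wiener process appears, with amplitude $\sqrt{\rho(1-\rho)}$. The limit is a regular perturbation in $\sqrt\rho$, so the singular estimates needed for spikes do not arise.

Rapid switching and its martingale-measure limit are classical in relaxed control [ENJ, Me]; see also [LY] for diffuse perturbations and [WZ] for relaxed delayed controls. Defining the adjoints by duality follows [HP, LZ, DM, FHT1].

## 2. Setting and main theorem

Let $H,K,F,G$ be real separable Hilbert spaces, and let $S$ be a $C_0$-semigroup on $H$ with generator $A$. Let $W$ be a cylindrical Wiener process on $K$, on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. Fix $T>0$ and $d\ge0$, and put $\mathcal F_t=\mathcal F_0$ for $t<0$. Write
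$$\mathcal C=C([-d,T];H),\qquad |x|_t=\sup_{s\le t}|x(s)|,\qquad \mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t].$$

The norm $\|\cdot\|_r$ is that of $L^r(\Omega;\mathcal C)$ for paths and that of $L^r(\Omega\times[0,T])$ for integrands. Membership, boundedness and convergence in $L^{\infty-}$ refer to all $r<\infty$. A sequence that is bounded in $L^{\infty-}$ and converges in measure converges in $L^{\infty-}$.

**(A1) Kernels.** For $t>0$ we are given $B(t)\in\mathcal L(F,H)$ and $C(t)\in\mathcal L(G,\mathcal L_2(K,H))$, where $\mathcal L_2$ denotes the Hilbert–Schmidt operators. They satisfy
$$B(t+s)=S(t)B(s),\qquad C(t+s)g=S(t)\circ(C(s)g).$$
For some $\gamma\in[0,\frac12)$, we have $\|B(t)\|\le ct^{-\gamma-1/2}$ and $\|C(t)\|\le ct^{-\gamma}$ on $(0,T]$.

For a progressive $F\times G$-valued process $(f,g)$, put
$$I(f,g)(t)=\int_0^tB(t-s)f(s)\,ds+\int_0^tC(t-s)g(s)\,dW(s),$$
and $I(f,g)(t)=0$ for $t\le 0$. Ordinary mild solutions correspond to $F=H$, $G=\mathcal L_2(K,H)$, $B=S$ and $C(t)g=S(t)g$.

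**Controls.** Let $U$ be a separable metric space, and let $|u|$ be the distance to a fixed point. An *admissible control* is a progressive $U$-valued process on $[-d,T]$ that equals a prescribed function on $[-d,0)$ and satisfies $\mathbb E\int_{-d}^T|u|^r dt<\infty$ for all $r$.

Let $\mu=\mu_a+\mu_c$ be a finite positive measure on $[0,d]$, split into its atomic and non-atomic parts. Let $M$ be a separable Banach space, and let $\varphi:[0,d]\times U\to M$ be Borel with $|\varphi(\theta,u)|\le c(1+|u|)$. The control acts through
$$a^u(t)=\int\varphi(\theta,u(t-\theta))\,\mu_a(d\theta),\qquad m^u(t)=\int\varphi(\theta,u(t-\theta))\,\mu_c(d\theta).$$
Both processes are progressive and lie in $L^{\infty-}$. The first takes values in the set $\mathsf A\subset M$ of absolutely convergent sums $\sum_\theta\mu\{\theta\}\varphi(\theta,u_\theta)$.

Since $U$ embeds isometrically in a separable Banach space, $a^u(t)$ can be any finite tuple $(u(t),u(t-\theta_1),\dots,u(t-\theta_N))$. Signed or vector delay measures are included by putting their densities into $\varphi$.

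**The problem.** Let $x_0\in L^{\infty-}(\Omega;\mathcal C)$ be adapted, and let $\Phi=(b,\sigma)$ take values in $F\times G$. We minimize
$$J(u)=\mathbb E\int_0^Tl(t,X^u,m^u(t),a^u(t))\,dt,\qquad X^u=x_0+I\big(\Phi(\cdot,X^u,m^u,a^u)\big).\tag{1}$$
Write $z=(x,m)\in\mathcal C\times M$, with $|z|=|x|_T+|m|$.

**(A2) Coefficients.** The random maps $\Phi(t,z,a)$ and $l(t,z,a)$ are jointly measurable and continuous in $a\in\mathsf A$. The map $\Phi$ is progressive and depends on $x$ only through $x|_{[-d,t]}$. For some constants $L,k\ge1$ and some $\kappa\in L^{\infty-}(\Omega)$,
$$\begin{aligned}|\Phi(t,z,a)-\Phi(t,z',a)|&\le L|z-z'|,\\ |l(t,z,a)-l(t,z',a)|&\le\kappa(1+|z|+|z'|+|a|)^k|z-z'|,\\ |\Phi(t,0,a)|+|l(t,0,a)|&\le\kappa(1+|a|)^k.\end{aligned}$$

The function $l$ may depend on the whole path. Thus **a path-dependent final cost $h(X)$ is included by adding $h/T$ to $l$.**

Fix an admissible $\bar u$, with associated $\bar X,\bar m,\bar a$, and put $\bar z(t)=(\bar X,\bar m(t))$. The next two conditions are imposed for $\psi=\Phi$ and $\psi=l$, for a.e. $(t,\omega)$.

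**(D1)** The map $\psi(t,\cdot,\bar a(t))$ has a bounded linear Gâteaux derivative $(\psi_x(t),\psi_m(t))$ at $\bar z(t)$. For $\zeta=(y,\nu)$ we write
$$R_\psi(t;\zeta)=\psi(t,\bar z(t)+\zeta,\bar a(t))-\psi(t,\bar z(t),\bar a(t))-\psi_x(t)y-\psi_m(t)\nu .$$

**(D2)** There are a process $\kappa'\in L^{\infty-}$ and bounded symmetric bilinear maps $\psi_{xx}(t)$ on $\mathcal C\times\mathcal C$ such that
$$|R_\psi(t;\zeta)|\le\kappa'(t)|\zeta|^2(1+|\zeta|)^k,\qquad \lim_{\lambda\downarrow0,\ \zeta\to(y,0)}\lambda^{-2}R_\psi(t;\lambda\zeta)=\tfrac12\psi_{xx}(t)(y,y).$$

For example, both conditions hold if $\Phi$ and $l$ are $C^2$ in $z$ with second derivatives of polynomial growth.

For a process $\mathbf p=(p,q)$ with values in $F\times G$, the Hamiltonian is
$$\mathcal H(t,z,a)=\langle p(t),b(t,z,a)\rangle+\langle q(t),\sigma(t,z,a)\rangle+l(t,z,a).$$
Its derivatives at $(\bar z(t),\bar a(t))$ are denoted by $\mathcal H_x(t)$, $\mathcal H_m(t)$ and $\mathcal H_{xx}(t)$.

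**An auxiliary noise.** Fix an orthonormal basis of $K$, and identify cylindrical processes with their coordinates. Let $\Omega'$ be the Polish space of families, indexed by this basis, of continuous real paths starting at $0$. Equip it with the Wiener measure $\mathbb P'$, and let $W'$ be the canonical process.

On $\hat\Omega=\Omega\times\Omega'$ we use the product measure, its expectation $\hat{\mathbb E}$, and the augmented product filtration. Put
$$I'(g)(t)=\int_0^tC(t-s)g(s)\,dW'(s).$$
For a progressive $G$-valued $g$ on $\Omega$, let $y^g$ solve
$$y^g=I(\Phi_xy^g)+I'(g).\tag{2}$$

**Theorem 1.** Assume (A1), (A2) and (D1), and put $s_0=2/(1+2\gamma)>1$.

**(i)** There is a unique progressive $\mathbf p=(p,q)$, belonging to $L^s$ for all $s<s_0$, such that
$$\mathbb E\int_0^T\langle\mathbf p,w\rangle\,dt=\mathbb E\int_0^T\mathcal H_x(t)[I(w)]\,dt\tag{3}$$
for all progressive $F\times G$-valued $w\in L^{\infty-}$.

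**(ii)** Under (D2), there is a unique weakly progressive process $P$ of bounded self-adjoint operators on $G$, with $\|P\|\in L^s$ for all $s<s_0$, such that
$$\mathbb E\int_0^T\langle Pg,g\rangle\,dt=\hat{\mathbb E}\int_0^T\mathcal H_{xx}(t)(y^g,y^g)\,dt\tag{4}$$
for all progressive $G$-valued $g\in L^{\infty-}$ on $\Omega$.

**(iii)** Assume (D2), and let $\bar u$ be optimal. With $\delta_a\sigma(t)=\sigma(t,\bar z(t),a)-\sigma(t,\bar z(t),\bar a(t))$, define
$$\mathcal E(t,a)=\mathcal H(t,\bar z(t),a)-\mathcal H(t,\bar z(t),\bar a(t))+\tfrac12\langle P(t)\delta_a\sigma(t),\delta_a\sigma(t)\rangle .$$
Then, for every admissible $v$,
$$\boxed{\ \mathbb E\int_0^T\Big[\mathcal E(t,a^v(t))+\mathcal H_m(t)\big(m^v(t)-\bar m(t)\big)\Big]dt\ \ge\ 0.\ }\tag{5}$$
If $\sigma$ does not depend on $a$, the term containing $P$ is absent, and (5) holds without (D2).

Equations (3) and (4) are the adjoint equations in transposition form. They are identified with the familiar ones in §7.1 and §7.2.

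**Corollary 2 (pointwise form).** In the situation of (iii), suppose that $\mu$ has finitely many atoms. Fix $w\in U$ and put $d_w(t,\theta)=\varphi(\theta,w)-\varphi(\theta,\bar u(t))$. Then for a.e. $t\in[0,T]$, almost surely,
$$\mathbb E_t\Big[\sum_{\theta\text{ atom}}\mathcal E\big(t+\theta,\ \bar a(t+\theta)+\mu\{\theta\}d_w(t,\theta)\big)+\int\mathcal H_m(t+\theta)d_w(t,\theta)\,\mu_c(d\theta)\Big]\ge0,\tag{6}$$
where terms with $t+\theta>T$ are omitted.

In particular, suppose that there is no control delay, so that $a^u=u$, and that $l$ is the sum of $h/T$ and a progressive non-anticipative function. Then, for a.e. $(t,\omega)$, we have $\mathcal E(t,w)\ge0$ for all $w\in U$.

## 3. Convolution estimates

Put $r_0=2/(1-2\gamma)$, the exponent conjugate to $s_0$.

**Lemma 3.** For $r>r_0$, $t\le T$, and progressive $w,g$ on $\hat\Omega$, the processes $I(w)$ and $I'(g)$ are continuous when $w,g\in L^r$, and
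$$\hat{\mathbb E}|I(w)|_t^r+\hat{\mathbb E}|I'(g)|_t^r\le c\,\hat{\mathbb E}\int_0^t(|w|^r+|g|^r)\,ds.\tag{7}$$
If $1/r<\alpha<\frac12-\gamma$, the constant for the stochastic convolutions is at most
$$c'\Big(\int_0^Ts^{-2\alpha}\|C(s)\|^2ds\Big)^{r/2},$$
where $c'$ depends only on $r,\alpha,T,S$.

*Proof.* The deterministic convolution is handled by Hölder's inequality, since $(\gamma+\frac12)\frac r{r-1}<1$.

For the stochastic convolution we use factorization [DZ, §5.3]. By (A1) and the stochastic Fubini theorem, it equals
$$\frac{\sin\pi\alpha}{\pi}\int_0^t(t-s)^{\alpha-1}S(t-s)Y(s)\,ds,\qquad Y(s)=\int_0^s(s-s')^{-\alpha}C(s-s')g(s')\,dW(s').$$
Since $\alpha>1/r$, the first operator is bounded from $L^r(0,t;H)$ to $C([0,t];H)$. The Burkholder–Davis–Gundy inequality and Young's convolution inequality give
$$\hat{\mathbb E}\int_0^t|Y|^rds\le c\Big(\int_0^Ts^{-2\alpha}\|C(s)\|^2ds\Big)^{r/2}\hat{\mathbb E}\int_0^t|g|^rds .$$
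The same argument applies to $W'$. ∎

By (7) and Picard iteration, equations (1), (2) and the other Lipschitz equations below have unique adapted solutions in $L^r$ when their data are in $L^r$, $r>r_0$. Gronwall's lemma also gives the following estimate for adapted $Y\in L^r$:
$$\left.\begin{aligned}&Y=Y_0+I(w)+I'(g),\\&|w(t)|+|g(t)|\le L'|Y|_t+\varrho(t)\end{aligned}\right\}\ \Longrightarrow\ \|Y\|_r\le c\,(\|Y_0\|_r+\|\varrho\|_r).\tag{8}$$

Call a process on $\hat\Omega$ *elementary* if it is a finite sum of terms
$$\chi_1(\omega)\chi_2(\omega')\,1_{(s_1,s_2]}(t)\,(f,g).$$
Here $(f,g)\in F\times G$ is constant, $\chi_1$ is bounded and $\mathcal F_{s_1}$-measurable, and $\chi_2$ is bounded, continuous, and depends only on $\omega'|_{[0,s_1]}$. Elementary processes are dense among the progressive processes in $L^r$.

Let $\mathbb E'$ denote integration in $\omega'$. Then
$$\mathbb E'I(w)=I(\mathbb E'w),\qquad \mathbb E'I'(g)=0.\tag{9}$$
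Both identities are immediate for elementary processes and extend by (7).

## 4. The adjoint processes

**Proof of Theorem 1(i).** Fix $r>r_0$. On the progressive $F\times G$-valued processes in $L^r$, define
$$(\mathsf Tw)(t)=\Phi_x(t)I(w),\qquad \ell(w)=\mathbb E\int_0^Tl_x(t)I(w)\,dt .$$
By (A2), $|\Phi_x(t)y|\le L|y|_t$, and $\|l_x\|$ is dominated by a process in $L^{\infty-}$. Thus $\ell$ is bounded, and iterating (7) gives $\|\mathsf T^n\|^r\le(cT)^n/n!$. Hence $1-\mathsf T$ is invertible.

By density, (3) says that $(1-\mathsf T)^*\mathbf p=\ell$. It therefore has exactly one progressive solution in $L^{r/(r-1)}$. These spaces are nested, so the solution does not depend on $r$. ∎

**Proof of Theorem 1(ii).** Put $\mathcal Q(y,y')=\int_0^T\mathcal H_{xx}(t)(y,y')\,dt$. By (D2) and polarization,
$$\|\mathcal Q\|\le c\int_0^T(1+|\mathbf p|)\kappa'\,dt,$$
and the right side is in $L^s(\Omega)$ for all $s<s_0$. Fix $s\in(1,s_0)$, with conjugate exponent $s'$, and put $r=2s'$. By (8),
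$$\Gamma(g,g')=\hat{\mathbb E}\,\mathcal Q(y^g,y^{g'})$$
is a bounded symmetric bilinear form on the progressive processes in $L^r(\Omega\times[0,T];G)$.

*Step 1: locality.* We claim that, for every progressive $D\subset\Omega\times[0,T]$,
$$\Gamma(1_Dg,1_{D^c}g')=0.\tag{10}$$
By continuity we may assume that $D$ is a finite union of sets $D_0\times(s_1,s_2]$ with $D_0\in\mathcal F_{s_1}$. Put $\epsilon=1_D-1_{D^c}$ and
$$\Theta(\omega,\omega')=\Big(\omega,\int_0^\cdot\epsilon(\omega,t)\,d\omega'(t)\Big).$$
For fixed $\omega$, this map changes the sign of finitely many pieces of the increments of a Wiener process. So $\Theta$ is an involution that preserves the measure and the filtration.

We have $I(w)\circ\Theta=I(w\circ\Theta)$. For $g$ defined on $\Omega$, we also have $I'(g)\circ\Theta=I'(\epsilon g)$. Indeed, the corresponding identities for stochastic integrals hold for step integrands and extend by the Itô isometry.

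Uniqueness in (2) gives $y^g\circ\Theta=y^{\epsilon g}$. Since $\mathcal Q$ depends only on $\omega$, it follows that $\Gamma(g,g')=\Gamma(\epsilon g,\epsilon g')$. The left side of (10) therefore equals its own negative.

*Step 2: representation.* Let $G_0\subset G$ be a countable dense $\mathbb Q$-linear subspace, and let $g,g'\in G_0$. The set function $D\mapsto\Gamma(1_Dg,1_Dg')$ is additive by (10), and its modulus is at most $c\,(\mathbb P\otimes dt)(D)^{2/r}$. It is therefore a signed measure with a progressive density $P_{g,g'}$. Outside one null set, $P_{g,g'}$ is symmetric and $\mathbb Q$-bilinear in $(g,g')$.

Enumerate the pairs of elements of the unit ball of $G_0$, starting with $(0,0)$. Let $\Lambda_n\ge0$ be the maximum of $P_{g,g'}$ over the first $n$ pairs, and let $(g_n,g_n')$ be a progressive maximizing pair. For simple progressive $f\ge0$, (10) gives
$$\mathbb E\int_0^Tf\Lambda_n\,dt=\Gamma(\sqrt f\,g_n,\sqrt f\,g_n')\le\|\Gamma\|\,\|f\|_{s'} .$$
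Hence $\|\sup_n\Lambda_n\|_s\le\|\Gamma\|$, by duality and monotone convergence.

It follows that $P_{g,g'}=\langle Pg,g'\rangle$ for a self-adjoint $P$ of norm $\sup_n\Lambda_n$. The construction does not depend on $s$. Identity (4) holds for simple $G_0$-valued processes by (10), and in general by density. Testing with $1_Dg$, $g\in G_0$, proves uniqueness. ∎

## 5. The rapid-switching limit

### 5.1 Choice of frequencies

**Lemma 4.** There are integers $N_n\to\infty$ such that:

(a) $\operatorname{dist}(N_n\theta,\mathbb Z)\to0$ for every atom $\theta$ of $\mu$;

(b) $\int e^{2\pi ijN_n\theta}f(\theta)\,\mu_c(d\theta)\to0$ for every integer $j\ne0$ and every $f\in L^1(\mu_c)$.

*Proof.* We combine Wiener's lemma with Dirichlet's pigeonhole argument. By dominated convergence, as $Q\to\infty$,
$$\frac1Q\sum_{N=1}^Q\Big|\int e^{2\pi ijN\theta}f\,d\mu_c\Big|^2\longrightarrow\iint1_{\{j(\theta-\theta')\in\mathbb Z\}}f(\theta)\overline{f(\theta')}\,\mu_c(d\theta)\mu_c(d\theta').$$
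The limit is $0$ because $\mu_c$ has no atoms. So the integers $N$ for which the integral has modulus above a given positive number have density zero.

Enumerate the atoms as $\theta_1,\theta_2,\dots$, padding the list with zeros if it is finite. Divide $(\mathbb R/\mathbb Z)^n$ into $n^n$ cubes of side $1/n$. Some cube contains $(N\theta_1,\dots,N\theta_n)$ for at least $Q/n^n$ integers $N\le Q$. Subtracting the smallest of these from the others shows that
$$\mathcal N_n=\{N\ge1:\operatorname{dist}(N\theta_i,\mathbb Z)\le1/n\text{ for }i\le n\}$$
has positive lower density.

Let $f_1,f_2,\dots$ be dense in $L^1(\mu_c)$. We can choose $N_n\in\mathcal N_n$, $N_n\ge n$, so that the integrals in (b) have modulus at most $1/n$ for $0<|j|\le n$ and $f\in\{f_1,\dots,f_n\}$. Then (a) holds, and (b) follows by density. ∎

Fix an admissible $v$ and $\rho\in(0,1)$. Let $e$ be the $1$-periodic extension of $1_{[0,\rho)}$ from $[0,1)$, and put $e_n(t)=e(N_nt)$. Define the admissible controls
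$$u_n(t)=\begin{cases}v(t),&e_n(t)=1,\\ \bar u(t),&e_n(t)=0.\end{cases}$$
Put $\nu=m^v-\bar m$, $m^\rho=\bar m+\rho\nu$ and $\tau=\sqrt{\rho(1-\rho)}$.

**Lemma 5.** In $L^{\infty-}$,
$$a^{u_n}-\big[(1-e_n)\bar a+e_na^v\big]\to0,\qquad m^{u_n}-m^\rho\to0 .$$

*Proof.* Both differences are bounded in $L^{\infty-}$, so it suffices to prove convergence in $L^1$. Put
$$\delta\varphi(t,\theta)=\varphi(\theta,v(t-\theta))-\varphi(\theta,\bar u(t-\theta)).$$
Then $\sup_\theta\|\delta\varphi(\cdot,\theta)\|_2<\infty$. Also, for $1$-periodic $f$,
$$\int_0^T|f(N_n(t-\theta))|^2dt\le(T+1)\int_0^1|f|^2dt.\tag{11}$$

The first difference is $\int(e_n(t-\theta)-e_n(t))\,\delta\varphi(t,\theta)\,\mu_a(d\theta)$. By the Cauchy–Schwarz inequality and (11), its $L^1$ norm is at most
$$c\int\operatorname{dist}(N_n\theta,\mathbb Z)^{1/2}\mu_a(d\theta),$$
which tends to $0$ by Lemma 4(a).

The second difference is $\int(e-\rho)(N_n(t-\theta))\,\delta\varphi(t,\theta)\,\mu_c(d\theta)$. Replace $e-\rho$ by a real trigonometric polynomial of mean zero within $\varepsilon$ of it in $L^2(0,1)$. By (11), this changes the expression by at most $c\varepsilon$ in $L^1$.

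The new expression tends to $0$ for a.e. $(t,\omega)$. This follows from Lemma 4(b), after approximating $\delta\varphi(t,\cdot)$ by simple functions in $L^1(\mu_c;M)$. Dominated convergence gives convergence in $L^1$, and $\varepsilon$ is arbitrary. ∎

### 5.2 The limit problem

For $\psi=\Phi,\sigma,l$, write
$$\psi^0(t,x)=\psi(t,x,m^\rho(t),\bar a(t)),\qquad\psi^1(t,x)=\psi(t,x,m^\rho(t),a^v(t)).$$
For progressive $w^i=(f^i,g^i)$ on $\hat\Omega$, put
$$\mathcal I(w^0,w^1)=I\big((1-\rho)w^0+\rho w^1\big)+\tau I'(g^1-g^0).$$
Define $X^\rho$ and $J_\rho$ by
$$X^\rho=x_0+\mathcal I\big(\Phi^0(\cdot,X^\rho),\Phi^1(\cdot,X^\rho)\big),\qquad J_\rho=\hat{\mathbb E}\int_0^T\big[(1-\rho)l^0+\rho l^1\big](t,X^\rho)\,dt.\tag{12}$$

**Proposition 6.** $J(u_n)\to J_\rho$.

We use stable convergence. Let $Z_n$ on $\Omega$ and $Z$ on $\hat\Omega$ take values in a Polish space. We say that $Z_n\to Z$ *stably* if $\mathbb E[\chi f(Z_n)]\to\hat{\mathbb E}[\chi f(Z)]$ for all bounded $\mathcal F$-measurable $\chi$ and bounded Lipschitz $f$. In that case $(Z_n)$ is tight, and
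$$\mathbb E\Psi(\omega,Z_n)\to\hat{\mathbb E}\Psi(\omega,Z)\tag{13}$$
for every bounded measurable $\Psi$ that is continuous in its second variable [HL, Ch. 3].

By truncation, boundedness of $\Psi$ may be replaced by uniform integrability of $\Psi(\omega,Z_n)$. By (13), stable convergence is preserved by measurable maps of $(\omega,Z_n)$ that are continuous in $Z_n$.

*Proof.* **Step 1: the new noise.** Put $\eta_n=(e_n-\rho)/\tau$. Then $\eta_n\to0$ and $\eta_n^2\to1$ weakly-$*$ in $L^\infty(0,T)$. Let
$$\xi_n=\int_0^\cdot\eta_n\,dW,$$
an $\Omega'$-valued random variable.

The pairs $(W,\xi_n)$ are centered Gaussian, and their covariances converge to those of $(W,W')$. They are tight by Kolmogorov's criterion in each coordinate. So they converge in law to $(W,W')$.

Given a bounded $\chi$, approximate $\mathbb E[\chi\mid W]$ in $L^1$ by bounded continuous functions of $W$. Since $\xi_n$ is a function of $W$, this shows that $\xi_n\to W'$ stably.

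**Step 2: deterministic integrands.** Fix $\iota=1_{(s_1,s_2]}$, $f\in F$, $g\in G$, and $r>\max(r_0,2k+2)$.

First, $I(\eta_n\iota f,0)\to0$ in $\mathcal C$. Indeed, the functions $s\mapsto1_{\{s<t\}}\iota(s)B(t-s)f$, $t\in[0,T]$, form a compact subset of $L^1(0,T;H)$. Integration against $\eta_n$ tends to $0$ uniformly on such a set.

Second, for each $\delta>0$ there is a continuous $\Psi:\Omega'\to\mathcal C$ such that
$$\sup_n\|I(0,\eta_n\iota g)-\Psi(\xi_n)\|_r+\|I'(\iota g)-\Psi(W')\|_r\le\delta.\tag{14}$$
To prove this, let $\Pi_N$ be the projection onto the first $N$ basis vectors of $K$. For large $N$, put
$$\mathsf C(t)=C(t)g,\qquad Q_N=N(N-A)^{-1}\mathsf C(1/N)\Pi_N .$$
Then
$$S(t)Q_N=N(N-A)^{-1}S(1/N)\,\mathsf C(t)\,\Pi_N\longrightarrow\mathsf C(t)$$
in Hilbert–Schmidt norm, with the uniform bound $ct^{-\gamma}$.

Apply Lemma 3, with $G=\mathbb R$, to the kernel $\mathsf C(t)-S(t)Q_N$. By dominated convergence, replacing $\mathsf C(t)$ by $S(t)Q_N$ changes both convolutions in (14) by $o(1)$ as $N\to\infty$, uniformly in $n$.

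The operator $Q_N$ involves finitely many coordinates and maps into $D(A)$. For $\xi=\xi_n$ or $\xi=W'$, put $\xi^\iota(t)=\xi(t\wedge s_2)-\xi(t\wedge s_1)$. Integration by parts gives
$$\int_0^t\iota(s)S(t-s)Q_N\,d\xi(s)=Q_N\xi^\iota(t)+\int_0^tS(t-s)AQ_N\xi^\iota(s)\,ds .$$
The right side is a continuous function of $\xi\in\Omega'$. This proves (14).

**Step 3: approximate solutions.** Fix $\varepsilon\in(0,1)$. From now on, constants $c$ do not depend on $n$ or $\varepsilon$. Choose elementary $w^0,w^1$ with $\|w^i-\Phi^i(\cdot,X^\rho)\|_r\le\varepsilon$, and put $Z=x_0+\mathcal I(w^0,w^1)$. By (7) and (A2),
$$\|Z-X^\rho\|_r\le c\varepsilon,\qquad\|\Phi^i(\cdot,Z)-w^i\|_r\le c\varepsilon.\tag{15}$$

The processes $w^i_n(t,\omega)=w^i(t,\omega,\xi_n(\omega))$ are progressive on $\Omega$. Put
$$Z_n=x_0+I\big((1-e_n)w_n^0+e_nw_n^1\big).$$
For fixed $\varepsilon$, this sequence is bounded in $L^{\infty-}$.

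Since $e_n=\rho+\tau\eta_n$, the process $Z_n-x_0$ is a fixed finite linear combination of terms $\chi_1(\omega)\chi_2(\xi_n)Y_n$, where $Y_n$ is one of
$$I(\iota f,\iota g),\qquad I(\eta_n\iota f,0),\qquad I(0,\eta_n\iota g).$$
The process $Z-x_0$ is the same combination, with $\xi_n$ replaced by $W'$ and these three processes replaced by $I(\iota f,\iota g)$, $0$ and $I'(\iota g)$.

By Step 2, for each $\delta>0$ there is a measurable $\Psi:\Omega\times\Omega'\to\mathcal C$, continuous in the second variable, with
$$\limsup_n\|Z_n-\Psi(\omega,\xi_n)\|_r+\|Z-\Psi(\omega,W')\|_r\le\delta .$$
By Step 1, $(\xi_n,\Psi(\omega,\xi_n))\to(W',\Psi(\omega,W'))$ stably. Letting $\delta\to0$ in the definition with Lipschitz test functions, we obtain
$$(\xi_n,Z_n)\to(W',Z)\quad\text{stably}.\tag{16}$$

**Step 4: the delayed controls.** For $\psi=\Phi,l$, we claim that
$$\psi(\cdot,Z_n,m^{u_n},a^{u_n})-\big[(1-e_n)\psi^0+e_n\psi^1\big](\cdot,Z_n)\to0\quad\text{in }L^{\infty-}.\tag{17}$$
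The expression is bounded in $L^{\infty-}$ by (A2), so convergence in measure suffices.

Let $\mathsf K\subset\mathcal C$ be compact. By (A2), $\psi$ is jointly continuous in $(x,m,a)$. Hence, for $a=\bar a(t)$ or $a=a^v(t)$,
$$\sup\big\{|\psi(t,x,m',a')-\psi(t,x,m^\rho(t),a)|:\ x\in\mathsf K,\ |m'-m^\rho(t)|+|a'-a|<\delta\big\}$$
tends to $0$ with $\delta$, for a.e. $(t,\omega)$. This quantity is measurable by separability and does not depend on $n$. Since $e_n$ takes only the values $0$ and $1$, Lemma 5 and the tightness of $(Z_n)$ now give convergence in measure.

**Step 5: the states.** By (13), (15) and (16),
$$\|\Phi^i(\cdot,Z_n)-w^i_n\|_r\to\|\Phi^i(\cdot,Z)-w^i\|_r\le c\varepsilon .$$
Together with (17), this shows that the residual
$$\varrho_n=\Phi(\cdot,Z_n,m^{u_n},a^{u_n})-(1-e_n)w^0_n-e_nw^1_n$$
satisfies $\limsup_n\|\varrho_n\|_r\le c\varepsilon$. Now
$$X^{u_n}-Z_n=I\big(\Phi(\cdot,X^{u_n},m^{u_n},a^{u_n})-\Phi(\cdot,Z_n,m^{u_n},a^{u_n})+\varrho_n\big).$$
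So (8) gives $\limsup_n\|X^{u_n}-Z_n\|_r\le c\varepsilon$. It also gives $\sup_n\|X^{u_n}\|_r\le c$.

**Step 6: the costs.** Since $r\ge2k+2$, Step 5, (A2) and Hölder's inequality give
$$\limsup_n\Big|J(u_n)-\mathbb E\int_0^Tl(t,Z_n,m^{u_n},a^{u_n})\,dt\Big|\le c\varepsilon .$$
By (17), the integrand may be replaced by $[(1-e_n)l^0+e_nl^1](t,Z_n)$.

For a.e. $\omega$, the functions $x\mapsto\int_0^T(e_n-\rho)(l^1-l^0)(t,x)\,dt$ tend to $0$ pointwise and are uniformly Lipschitz on bounded sets. They therefore tend to $0$ uniformly on compact sets. By tightness and uniform integrability, $e_n$ may be replaced by $\rho$.

By (13), the resulting expectation converges to
$$\hat{\mathbb E}\int_0^T[(1-\rho)l^0+\rho l^1](t,Z)\,dt,$$
which is within $c\varepsilon$ of $J_\rho$ by (15). Thus $\limsup_n|J(u_n)-J_\rho|\le c\varepsilon$, and $\varepsilon$ is arbitrary. ∎

## 6. Proof of the maximum principle

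If $\bar u$ is optimal, Proposition 6 gives $J_\rho\ge J(\bar u)$ for every $\rho\in(0,1)$. Theorem 1(iii) therefore follows from the next result.

**Proposition 7.** Suppose either (I) that $\sigma$ does not depend on $a$, or (II) that (D2) holds. Then, as $\rho\downarrow0$, the quotient $(J_\rho-J(\bar u))/\rho$ converges to the left side of (5).

*Proof.* Put $\Delta=X^\rho-\bar X$ and $\zeta=(\Delta,\rho\nu)$. For $\psi=\Phi,\sigma,l$, put
$$\delta\psi_\rho=\psi(\cdot,\bar z+\zeta,a^v)-\psi(\cdot,\bar z+\zeta,\bar a),\qquad \delta\psi_0=\psi(\cdot,\bar z,a^v)-\psi(\cdot,\bar z,\bar a).$$
In case (I), let $\lambda=\rho$ and $\nu_0=\nu$; here $\delta\sigma_\rho=0$. In case (II), let $\lambda=\sqrt\rho$ and $\nu_0=0$. In both cases $(\rho/\lambda)\nu\to\nu_0$.

**Step 1: the first variation.** Subtracting the equation of $\bar X$ from (12) gives
$$\Delta=I\big(\Phi(\cdot,\bar z+\zeta,\bar a)-\Phi(\cdot,\bar z,\bar a)\big)+\lambda Y_\rho,\qquad Y_\rho=\frac\rho\lambda I(\delta\Phi_\rho)+\frac\tau\lambda I'(\delta\sigma_\rho).\tag{18}$$
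By (8), $X^\rho$ is bounded in $L^{\infty-}$ uniformly in $\rho$. Hence so is $Y_\rho$, and by (8) again so is $\Delta/\lambda$.

By (A2), it follows that $\delta\psi_\rho\to\delta\psi_0$ in $L^{\infty-}$. Thus $Y_\rho\to Y_0$, where $Y_0=I(\delta\Phi_0)$ in case (I) and $Y_0=I'(\delta\sigma_0)$ in case (II).

Let $y$ solve $y=I(\Phi_xy+\Phi_m\nu_0)+Y_0$, and put $\zeta_0=(y,\nu_0)$. In case (II), $y=y^{\delta\sigma_0}$. We have
$$\frac\Delta\lambda-y=Y_\rho-Y_0+I\Big(\frac{\Phi(\cdot,\bar z+\zeta,\bar a)-\Phi(\cdot,\bar z+\lambda\zeta_0,\bar a)}\lambda+\frac{R_\Phi(\cdot;\lambda\zeta_0)}\lambda\Big).$$
The first fraction inside $I$ is bounded by $L(|\Delta/\lambda-y|_t+|(\rho/\lambda)\nu-\nu_0|)$. The second tends to $0$ almost everywhere by (D1) and is bounded by $2L|\zeta_0|$. So (8) yields
$$\zeta/\lambda\to\zeta_0\quad\text{in }L^{\infty-}.\tag{19}$$

**Step 2: the remainders.** For $\psi=\Phi,l$, we claim that, in $L^{\infty-}$,
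$$\frac{R_\psi(\cdot;\zeta)}\rho\longrightarrow\begin{cases}0&\text{in case (I)},\\ \frac12\psi_{xx}(y,y)&\text{in case (II)}.\end{cases}\tag{20}$$
The quotient is bounded in $L^{\infty-}$, by (A2) in case (I) and by (D2) in case (II).

Every sequence $\rho\downarrow0$ has a subsequence along which (19) holds almost everywhere. Along it, (20) holds almost everywhere. In case (II) this is (D2). In case (I) it follows from (D1), because $R_\psi(t;\cdot)$ is Lipschitz near $0$. This proves the claim.

**Step 3: duality.** Rewrite (18) as
$$\Delta=I(\Phi_x\Delta+w_\rho)+\tau I'(\delta\sigma_\rho),\qquad w_\rho=\rho\,\Phi_m\nu+\rho\,\delta\Phi_\rho+R_\Phi(\cdot;\zeta).$$
The operator $\Phi_x$ does not depend on $\omega'$. So (9) gives $\mathbb E'\Delta=I(w)$, with $w=\Phi_x\mathbb E'\Delta+\mathbb E'w_\rho$. Insert this $w$ in (3) and cancel the terms $\langle\mathbf p,\Phi_x\mathbb E'\Delta\rangle$. This gives
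$$\hat{\mathbb E}\int_0^Tl_x\Delta\,dt=\hat{\mathbb E}\int_0^T\langle\mathbf p,w_\rho\rangle\,dt .$$
On the other hand,
$$J_\rho-J(\bar u)=\hat{\mathbb E}\int_0^T\big[l_x\Delta+\rho\,l_m\nu+\rho\,\delta l_\rho+R_l(t;\zeta)\big]dt .$$
Combining the two identities,
$$\frac{J_\rho-J(\bar u)}\rho=\hat{\mathbb E}\int_0^T\Big[\mathcal H_m\nu+\langle\mathbf p,\delta\Phi_\rho\rangle+\delta l_\rho+\frac{\langle\mathbf p,R_\Phi(t;\zeta)\rangle+R_l(t;\zeta)}\rho\Big]dt .$$

Since $\mathbf p\in L^s$ for some $s>1$, Steps 1 and 2 allow us to pass to the limit. The two middle terms give $\mathcal H(t,\bar z,a^v)-\mathcal H(t,\bar z,\bar a)$. The last term contributes $0$ in case (I). In case (II), by (4), it contributes
$$\tfrac12\hat{\mathbb E}\int_0^T\mathcal H_{xx}(y^{\delta\sigma_0},y^{\delta\sigma_0})\,dt=\tfrac12\mathbb E\int_0^T\langle P\delta\sigma_0,\delta\sigma_0\rangle\,dt .$$
The sum is the left side of (5). ∎

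**Proof of Corollary 2.** Let $\Xi(t)$ be the expression inside $\mathbb E_t$ in (6). It is integrable on $\Omega\times[0,T]$ by Hölder's inequality.

Take a subinterval of $[0,T]$ shorter than every gap between atoms. Let $D$ be a progressive set whose times lie in this interval. Put $v=w$ on $D$ and $v=\bar u$ elsewhere.

The translates of $D$ by distinct atoms are disjoint, and $\mathcal E(t,\bar a(t))=0$. By Fubini's theorem and a shift of the time variable, (5) becomes
$$\mathbb E\int_0^T1_D\,\Xi\,dt\ge0.$$
Choose $D$ to be the part of this time strip where a progressive version of $\mathbb E_t\Xi(t)$ is negative. Then $D$ is null. Covering $[0,T]$ by such intervals proves (6).

In the last assertion, $\mathcal E(t,w)$ is progressive, because $h$ cancels, and it is continuous in $w$. So it suffices to apply (6) to a countable dense subset of $U$. ∎

## 7. Consequences and examples

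### 7.1 The problem of [GMO]

Take $F=H$, $B=S$, $\sigma=0$, and no control delay. Let $x_0$ equal the initial path on $[-d,0]$, and for $t\ge0$ let
$$x_0(t)=S(t)x_0(0)+\int_0^tS(t-s)g_0(s)\,dW(s).$$
Under their hypothesis $\|S(s)g_0(t)\|_{\mathcal L_2}\le cs^{-\gamma}$, factorization gives $x_0\in L^{\infty-}$. Put
$$b(t,x,u)=\int f_0(t,x(t+\theta),u)\,\mu_f(d\theta),$$
$$l(t,x,u)=\int l_0(t,x(t+\theta),u)\,\mu_l(d\theta)+\frac1T\int h(x(s))\,\mu_h(ds).$$
Here $\mu_f,\mu_l$ are finite signed measures on $[-d,0]$, and $\mu_h$ is one on $[T-d,T]$. Hypothesis 1 of [GMO] implies (A2) and (D1).

Testing (3) with $w=(f,0)$ and using Fubini's theorem gives, for a.e. $t$,
$$p(t)=\mathbb E_t\Big[\int_{[t\vee(T-d),T]}S(s-t)^*Dh(\bar X(s))\,\mu_h(ds)+\int_t^TS(s-t)^*\Lambda(s)\,ds\Big],$$
where
$$\begin{aligned}\Lambda(s)={}&\int_{\{s-\theta\le T\}}D_xf_0(s-\theta,\bar X(s),\bar u(s-\theta))^*p(s-\theta)\,\mu_f(d\theta)\\&+\int_{\{s-\theta\le T\}}D_xl_0(s-\theta,\bar X(s),\bar u(s-\theta))\,\mu_l(d\theta).\end{aligned}$$
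This is their anticipated backward equation, in conditional form. In the 2016 preprint the $l_0$ term lacks the time shift, which is needed in general.

Corollary 2 says that $\bar u(t)$ **minimizes the Hamiltonian over all of $U$**. Neither convexity of $U$ nor differentiability in $u$ is used. When both hold, differentiating at the minimum gives their variational inequality.

Our controls have all moments, whereas [GMO] states only square integrability while using moments of all orders for the state. For bounded $U$ the two classes coincide.

### 7.2 The second adjoint

In Peng's finite-dimensional setting, let $(p,q)$ and $(\mathsf P,\mathsf Q)$ solve his adjoint equations, with signs chosen so that $p(T)=h_x$ and $\mathsf P(T)=h_{xx}$. Itô's formula for $\langle p,I(w)\rangle$ gives (3), and Itô's formula for $\langle\mathsf Py^g,y^g\rangle$ gives (4). By uniqueness, $P(t)g=\mathsf P(t)g$, so Corollary 2 reduces to Peng's theorem.

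In general, $P$ has a local formula. Let $g\in G$, and let $D_n=(t_n,t_n+2^{-n}T]$ be the dyadic interval containing $t$. Then, for a.e. $(t,\omega)$,
$$\langle P(t)g,g\rangle=\lim_n\frac{2^n}T\,\hat{\mathbb E}\big[\mathcal Q(y^{1_{D_n}g},y^{1_{D_n}g})\,\big|\,\mathcal F_{t_n}\big].$$
Indeed, $y^{1_O1_{D_n}g}=1_Oy^{1_{D_n}g}$ for $O\in\mathcal F_{t_n}$. By (4), the expression under the limit is the conditional expectation of $\langle Pg,g\rangle$, under $\mathbb P\otimes dt$, given the sets $O\times D_n$ of level $n$. These $\sigma$-fields increase to the predictable one, and $\langle Pg,g\rangle$ agrees a.e. with a predictable process. Martingale convergence gives the formula.

### 7.3 The form of the inequality

*Condition (5) is strictly stronger than (6).* Take $T=2$, $U=\{0,1\}$, $u=0$ on $[-1,0)$, and
$$dX=u(t)u(t-1)\,dW,\qquad X(0)=0,\qquad J(u)=-\mathbb EX(2)^2 .$$
At $\bar u=0$ we have $p=q=0$, $P=-2$, and $\mathcal E(t,(a_0,a_1))=-(a_0a_1)^2$. Condition (6) holds with equality. In fact, no spike shorter than the delay changes the cost at all. But for $v=1$ on $[0,2]$, the left side of (5) equals $-1$. So (5) detects that $\bar u$ is not optimal.

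*The linear term in (5) cannot be replaced by a difference of Hamiltonians.* Take $T=d=1$, $U=\{0,1\}$, zero past control, $\mu$ equal to Lebesgue measure, and $\varphi(\theta,u)=u$. Then $m(t)=\int_0^tu\,ds$. Let
$$X'=m,\qquad X(0)=0,\qquad J(u)=\mathbb E\Big[4X(1)^2-\int_0^1m^4dt\Big].$$
Since $m$ is nondecreasing and $1$-Lipschitz with $m(0)=0$, we have $X(1)\ge m(1)^2/2$. Thus $J\ge0$, and $\bar u=0$ is optimal, with $p=0$. For $v=1$, however, the integrated Hamiltonian difference is $-\int_0^1t^4dt<0$.

### 7.4 Heat and wave equations with controlled white noise

Let $(\phi_j,\lambda_j)_{j\ge1}$ be the eigenpairs of $1-\partial_\xi^2$ on $(0,1)$, with Dirichlet or Neumann conditions. Then $\lambda_j\asymp j^2$ and $|\phi_j|\le\sqrt2$. Let $H_s$ have squared norm $\sum_j\lambda_j^s\langle x,\phi_j\rangle^2$. By the Sobolev embedding, $H_{1/4}\subset L^4$. Take $F=G=K=L^2(0,1)$.

For the heat equation, let $H=H_{1/4}$, $B=S$, and $(C(t)g)f=S(t)(gf)$. Then $\|B(t)\|\le ct^{-1/8}$ and
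$$\|C(t)g\|_{\mathcal L_2}^2=\sum_j\lambda_j^{1/4}e^{-2(\lambda_j-1)t}|g\phi_j|_{L^2}^2\le c\,t^{-3/4}|g|^2_{L^2}.$$
So (A1) holds with $\gamma=3/8$.

For the wave equation, let $H=H_{1/4}\times H_{-3/4}$, $B(t)f=S(t)(0,f)$, and $(C(t)g)f=S(t)(0,gf)$. Since $\sum_j\lambda_j^{-3/4}<\infty$, (A1) holds with $\gamma=0$.

Let $U\subset L^4$, and let $M$ be a finite power of $L^4$. Consider a continuous real function of finitely many state and control variables, of linear growth. Assume it is $C^2$ in the variables coming from $(x,m)$, with bounded first and second derivatives.

Its Nemytskii operator from $L^4$ to $L^2$ is continuous, and it is Lipschitz in those variables. Its Taylor remainder is at most $c|\zeta|_{L^4}^2$, and the limit in (D2) follows by dominated convergence.

Theorem 1 therefore applies when the drift and the noise coefficient are such pointwise functions of $X(t)$, of integrals of its past against finite measures, and of $m^u(t)$ and $a^u(t)$. For the wave equation, $X$ here means the position component.

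### 7.5 Fractional Volterra equations

Consider, in scalar notation,
$$Y(t)=y_0+\int_0^t(t-s)^{-\beta}b\,ds+\int_0^t(t-s)^{-\alpha}\sigma\,dW,\qquad0<\beta<1,\quad0<\alpha<\tfrac12 .$$
We use a Laplace-transform lift, as in [Ha]. For $\vartheta\in\{\alpha,\beta\}$, $\delta>0$ and $\lambda>0$, put
$$\ell_\vartheta(\lambda)=\lambda^{\frac{\vartheta-1}2}(1+\lambda)^{-\frac{\vartheta+\delta}2},\qquad k_\vartheta(t)(\lambda)=\frac{e^{-\lambda t}}{\Gamma(\vartheta)}\,\lambda^{\frac{\vartheta-1}2}(1+\lambda)^{\frac{\vartheta+\delta}2},$$
where $\Gamma$ is now Euler's function. In $L^2(0,\infty)$ we have
$$|\ell_\vartheta|<\infty,\qquad \langle\ell_\vartheta,k_\vartheta(t)\rangle=t^{-\vartheta},\qquad |k_\vartheta(t)|\le c\,t^{-\vartheta-\delta/2}\quad(t\le T).$$

Take $H=L^2(0,\infty)^2$, let $S(t)$ be multiplication by $e^{-\lambda t}$, and put $B=(k_\beta,0)$, $C=(0,k_\alpha)$ and $x_0=0$. Then
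$$Y=y_0+\langle(\ell_\beta,\ell_\alpha),X\rangle .$$
Condition (A1) holds for small $\delta$ and $\gamma$ close to $\frac12$. Since $Y$ is a continuous affine function of $X$, conditions (A2), (D1) and (D2) transfer from $Y$ to $X$. Theorem 1 therefore covers every $\beta\in(0,1)$ and $\alpha\in(0,\frac12)$, with path dependence and control delays allowed.
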